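\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}{\mathscr{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Proj}{\mathcal{P}roj}
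\newcommand{\brk}[1]{\langle #1\rangle}

\begin{document}

\title{M-traces on non-projective ideals in pivotal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonzero extension-closed right ideal of a pivotal tensor category has a nonzero m-trace twisted by a simple object, and we classify these traces by the socle of an ind-object. If the category has nonzero projectives, their total dimension is one for the projective ideal and for the whole category, and is infinite for every other such ideal. Examples show that the result is sharp. We also remove the hypotheses from the trace tuple construction of Geer, Kujawa and Patureau-Mirand, prove a converse, and answer their question on non-degeneracy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The categorical trace of a pivotal tensor category $\cat$ vanishes on every proper ideal. Modified traces, or m-traces, take its place there \cite{GKP1,GPV}. Geer, Kujawa and Patureau-Mirand \cite{GKP} extended the notion by allowing a twist by two objects. A right $(\alpha,\beta)$-trace on a right ideal $I$ is a cyclic family of linear forms
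\[
\mt_V:\Hom(\alpha\otimes V,\beta\otimes V)\to\kk,\qquad V\in I,
\]
compatible with right partial traces. We write $\Tr_I(\alpha,\beta)$ for the space of these families.

The main construction of \cite{GKP} starts from a \emph{trace tuple}. This is a pair of morphisms $\eta:\alpha\to P$ and $\epsilon:P\to\beta$ which freely generate $\Hom(\alpha,P)$ and $\Hom(P,\beta)$, where $P$ is absolutely indecomposable and $\End(P)$ has nilpotent radical. A trace tuple determines an ideal and an $(\alpha,\beta)$-trace on it \cite[Theorem 4.4]{GKP}. The trace is unique up to a scalar if $P$ lies in the ideal and $\alpha$ or $\beta$ is $\unit$ \cite[Theorem 4.5]{GKP}. When $\cat$ has enough projectives, this gives a unique non-degenerate trace on $\Proj(\cat)$, twisted by the socle of the projective cover of $\unit$ \cite[Corollary 5.6]{GKP}.

In that construction the ideal is an output, and the trace may be zero. Here we start with an ideal and ask whether it has a nonzero m-trace, and how many it has.

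\subsection{Statement of main results}
Our first result, Theorem~\ref{T:tuple}, holds in any pivotal category over any commutative ring. For \emph{arbitrary} morphisms $\eta:\alpha\to P$ and $\epsilon:P\to\beta$, each linear form on
\[
\End(P)\big/\big(\{u: u\eta=0\}+\{u:\epsilon u=0\}\big)
\]
defines an $(\alpha,\beta)$-trace. If $P^*$ lies in the ideal, then every trace arises from exactly one such form. Every trace on an ideal generated by one object is obtained in this way.

For a trace tuple over a field, it follows that the trace of \cite{GKP} is nonzero exactly when $P^*$ lies in the ideal. In that case it is unique up to a scalar, whatever $\alpha$ and $\beta$ are (Corollary~\ref{C:local}). Theorem~\ref{T:nondeg} says exactly when this trace is non-degenerate on its whole ideal. This answers the question following \cite[Theorem 5.5]{GKP}.

Our principal result extends the theorem on $\Proj(\cat)$ to all ideals closed under extensions. Here $\cat$ is a locally finite abelian pivotal tensor category over an algebraically closed field. Put
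\[
d(I)=\sum_{S}\dim\Tr_I(S,\unit)\in\mathbb{N}\cup\{\infty\},
\]
where $S$ runs over the isomorphism classes of simple objects.

\begin{maintheorem}
Let $I$ be a nonzero right ideal of $\cat$ which is closed under extensions.
\begin{enumerate}
\item There is a nonzero ind-object $P_I$ such that, for every simple object $S$, the space $\Tr_I(S,\unit)$ is the linear dual of $\Hom(S,P_I)$. In particular, $I$ has a nonzero right $(S,\unit)$-trace for some simple $S$.
\item Suppose $\cat$ has a nonzero projective object. Then $d(I)=1$ if $I=\Proj(\cat)$ or $I=\cat$, and $d(I)=\infty$ otherwise.
\end{enumerate}
\end{maintheorem}

These are Theorems~\ref{T:existence} and~\ref{T:dichotomy}. Part (1) needs no braiding, no projective objects and no finite generation of $I$.

One might hope that every nonzero ideal has a nonzero trace with a simple twist, or even with an invertible one. This is false. In Section~\ref{S:examples} we show that the Main Theorem is sharp in three respects, already for symmetric categories.
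\begin{itemize}
\item Without closure under extensions, one can have $d(I)=0$.
\item In (1), ``simple'' cannot be replaced by ``invertible'', even in a unimodular finite tensor category.
\item Without projective objects, (2) fails.
\end{itemize}

\subsection{Applications}
Extension-closed ideals are common. They include the ideals defined by support varieties, the kernels of Duflo--Serganova functors, and the preimages of projective ideals under exact tensor functors.

If $\unit$ is the only simple object, as for a finite $p$-group in characteristic $p$, the Main Theorem produces ordinary, untwisted m-traces. For such a group, every extension-closed ideal strictly between $\Proj(\cat)$ and $\cat$ has an infinite-dimensional space of m-traces. By \cite[Theorem 3.1]{CGP}, its admissible skein module of the disc is then infinite-dimensional. Trace tuples with $\beta=\unit$ produce none of these traces (Corollary~\ref{C:apps}).

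\subsection{Related work}
Traces on the projective ideal are well understood. Besides \cite{GKP}, see \cite{BBG,FOG} for Hopf algebras and \cite{SS,SW} for finite tensor categories.

Other ideals have been treated by three methods: ambidextrous objects \cite{GKP1,GPV}, pullback of a projective trace along a functor \cite{FOG,BGR}, and deformation. By the last method, Heidersdorf and Wenzl \cite[Corollary 3.3]{HW} obtain a nonzero trace on every nonzero ideal of a category which is suitably the reduction of a category over a discrete valuation ring. Each method requires an auxiliary object, functor or lift. We know of no earlier existence theorem for all extension-closed ideals, and of no earlier form of part (2).

Our first step, Theorem~\ref{T:pairing}, rewrites traces as pairings. It is an algebraic, one-sided and twisted form of the duality between m-traces and skein modules of the disc due to Costantino, Geer and Patureau-Mirand \cite{CGP}, who also credit related work of Reutter and Walker. See also \cite{BH,RST}, and \cite{HSS} for a twisted version.

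The object $P_I$ is an abelian counterpart of Rickard's idempotent modules \cite{Ric}. The proof of part (2) adapts the familiar principle that a finite-dimensional idempotent module splits the unit. Lemma~\ref{L:extend} is a variant of Wakamatsu's lemma \cite[Lemma 2.1.1]{Xu}.

\section{Preliminaries}

\subsection{Pivotal categories}
Let $\kk$ be a commutative ring, and write $M^\vee=\Hom_\kk(M,\kk)$ for a $\kk$-module $M$. A \emph{pivotal $\kk$-category} is an essentially small, additive, $\kk$-linear pivotal category whose tensor product is $\kk$-bilinear. By \cite[Theorem 2.2]{NS} we may assume that it is strict, with $V^{**}=V$ and $(U\otimes V)^*=V^*\otimes U^*$.

Denote the duality morphisms by $c_V:\unit\to V\otimes V^*$ and $e_V:V\otimes V^*\to\unit$. They satisfy
\begin{gather}
(e_V\otimes\Id_V)(\Id_V\otimes c_{V^*})=\Id_V=(\Id_V\otimes e_{V^*})(c_V\otimes\Id_V),\label{E:zigzag}\\
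c_{U\otimes V}=(\Id_U\otimes c_V\otimes\Id_{U^*})c_U,\qquad e_{U\otimes V}=e_U(\Id_U\otimes e_V\otimes\Id_{U^*}).\label{E:product}
\end{gather}
For $f:Y\otimes V\to X$ and $g:X\to Y\otimes V$ put
\[
f^\sharp=(f\otimes\Id_{V^*})(\Id_Y\otimes c_V):Y\to X\otimes V^*,\qquad
g^\flat=(\Id_Y\otimes e_V)(g\otimes\Id_{V^*}):X\otimes V^*\to Y.
\]
The maps $f\mapsto f^\sharp$ and $g\mapsto g^\flat$ are bijections, natural in $X$ and $Y$. They are also natural in $V$: for $v:U\to V$, $f:Y\otimes V\to X$ and $g:X\to Y\otimes U$,
\begin{equation}\label{E:natV}
(f(\Id_Y\otimes v))^\sharp=(\Id_X\otimes v^*)f^\sharp,\qquad
((\Id_Y\otimes v)g)^\flat=g^\flat(\Id_X\otimes v^*).
\end{equation}
The right partial trace of $h:Y\otimes V\to Z\otimes V$ is $\tr_r^V(h)=(\Id_Z\otimes e_V)h^\sharp$. Thus $\tr_r^V(gf)=g^\flat f^\sharp$ for $f:Y\otimes V\to X$ and $g:X\to Z\otimes V$.

\subsection{Tensor categories}
We use the term \emph{pivotal tensor category} in the sense of \cite{EGNO}. So $\kk$ is an algebraically closed field, $\cat$ is an abelian pivotal $\kk$-category, its Hom spaces are finite-dimensional, its objects have finite length, and $\End(\unit)=\kk$.

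The following facts are standard; see \cite[\S\S 4.2, 4.3, 6.1]{EGNO}. The unit is simple, and the tensor product and duality are exact. If $V\neq0$, then $c_V$ is a monomorphism and $e_V$ is an epimorphism. Hence a tensor product of nonzero objects is nonzero. Projective and injective objects coincide. They form a subcategory $\Proj(\cat)$ which is stable under duality and under tensoring on either side.

If $R\ne0$ is projective, the epimorphisms $X\otimes R\otimes R^*\to X$ show that $\cat$ has enough projectives, and hence enough injectives. An indecomposable projective has a simple top and a simple socle.

\subsection{Ind-objects and covers}\label{SS:ind}
Let $\cat$ be a pivotal tensor category. Its ind-completion $\Ind\cat$ is a locally finite Grothendieck category \cite[Chapter II]{Gab}. The objects of $\cat$ are its finite length objects, and also its finitely presented objects. Every ind-object $X$ is the directed union of its finite length subobjects, so its socle is essential. It has an injective hull $E(X)$. Injective objects of $\cat$ remain injective in $\Ind\cat$. We do not use a tensor product on $\Ind\cat$.

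Let $J$ be a full subcategory of $\cat$ closed under finite direct sums. Let $\vec J$ be the class of ind-objects $Y$ such that every morphism from an object of $\cat$ to $Y$ factors through an object of $J$. A \emph{$\vec J$-cover} of $\beta$ is a morphism $\pi:P\to\beta$ with $P\in\vec J$ such that:
\begin{enumerate}
\item every morphism from an object of $\vec J$ to $\beta$ factors through $\pi$;
\item every $u\in\End(P)$ with $\pi u=\pi$ is an automorphism.
\end{enumerate}
A cover is unique up to isomorphism.

We use the following theorem of Crivei, Prest and Torrecillas \cite{CPT} (see also El Bashir \cite{ElB}): \emph{in a finitely accessible additive category, if a class of objects is closed under direct sums, direct limits and pure epimorphic images, then every object has a cover by that class.} Here an epimorphism is pure if every morphism from a finitely presented object lifts along it. The three closure properties of $\vec J$ follow at once from its definition. Hence $\vec J$-covers exist.

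\section{Right \texorpdfstring{$(\alpha,\beta)$}{(alpha,beta)}-traces}

In this section $\cat$ is any pivotal $\kk$-category. We treat right ideals and right traces. The left versions follow by reversing the tensor product.

\subsection{Ideals}
A \emph{right ideal} is a full subcategory $I$ closed under finite direct sums, retracts, and tensoring on the right with objects of $\cat$. (Direct sums are not required in \cite{GKP}. Nothing is lost, since a trace extends uniquely to direct sums and their retracts.) The right ideal \emph{generated by $X$} consists of the retracts of the objects $X\otimes Y$. The full subcategory
\[
I^*=\{V^*:V\in I\}
\]
is a left ideal.

\subsection{Traces}
Following \cite{GKP}, a \emph{right $(\alpha,\beta)$-trace} on $I$ is a family of $\kk$-linear maps $\mt_V:\Hom(\alpha\otimes V,\beta\otimes V)\to\kk$, for $V\in I$, with two properties.
\begin{enumerate}
\item \textbf{Partial trace property.} $\mt_{U\otimes Y}(h)=\mt_U(\tr_r^Y(h))$ for $U\in I$, $Y\in\cat$ and $h:\alpha\otimes U\otimes Y\to\beta\otimes U\otimes Y$.
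\item \textbf{Cyclicity.} $\mt_V((\Id_\beta\otimes v)h)=\mt_U(h(\Id_\alpha\otimes v))$ for $U,V\in I$, $v:U\to V$ and $h:\alpha\otimes V\to\beta\otimes U$.
\end{enumerate}

\subsection{Balanced pairings}
The next notion does not involve the tensor product.

\begin{Df}
A \emph{balanced pairing} on a full subcategory $J$ is a family of bilinear maps
\[
B_W:\Hom(W,\beta)\times\Hom(\alpha,W)\to\kk,\qquad W\in J,
\]
such that $B_W(bu,a)=B_{W'}(b,ua)$ for all $u:W\to W'$ in $J$, $a:\alpha\to W$ and $b:W'\to\beta$.
\end{Df}

Taking inclusions and projections for $u$, we see that $B_{W\oplus W'}$ is the orthogonal sum of $B_W$ and $B_{W'}$.

\begin{theorem}\label{T:pairing}
Let $I$ be a right ideal. The formula
\begin{equation}\label{E:pairing}
\mt_V(gf)=B_{X\otimes V^*}(g^\flat,f^\sharp),\qquad V\in I,\quad f:\alpha\otimes V\to X,\quad g:X\to\beta\otimes V,
\end{equation}
defines a linear bijection between balanced pairings on $I^*$ and right $(\alpha,\beta)$-traces on $I$.
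\end{theorem}

\begin{proof}
Given $B$, define $\mt_V(h)=B_{\beta\otimes V\otimes V^*}(\Id_\beta\otimes e_V,h^\sharp)$. Since $(gf)^\sharp=(g\otimes\Id)f^\sharp$ and $g^\flat=(\Id_\beta\otimes e_V)(g\otimes\Id)$, balancing gives \eqref{E:pairing}.

For cyclicity, take $X=\beta\otimes U$ and $g=\Id_X$. By \eqref{E:natV},
\begin{align*}
\mt_V((\Id_\beta\otimes v)gh)&=B_{X\otimes V^*}\big(g^\flat(\Id_X\otimes v^*),h^\sharp\big)\\
&=B_{X\otimes U^*}\big(g^\flat,(\Id_X\otimes v^*)h^\sharp\big)=\mt_U(gh(\Id_\alpha\otimes v)).
\end{align*}
For the partial trace property, put $u=\Id_{\beta\otimes U}\otimes e_Y\otimes\Id_{U^*}$. By \eqref{E:product},
\[
\Id_\beta\otimes e_{U\otimes Y}=(\Id_\beta\otimes e_U)u\qquad\text{and}\qquad uh^\sharp=(\tr_r^Y(h))^\sharp .
\]
Balancing along $u$ gives $\mt_{U\otimes Y}(h)=\mt_U(\tr_r^Y(h))$. So $\mt$ is a trace.

The case $X=\unit$ of \eqref{E:pairing} recovers $B$ from $\mt$, so $B\mapsto\mt$ is injective. To prove surjectivity, take a trace $\mt$ and define $B$ by that case. Every morphism $V^*\to U^*$ is $v^*$ for some $v:U\to V$. For $f:\alpha\otimes V\to\unit$ and $g:\unit\to\beta\otimes U$, cyclicity and \eqref{E:natV} give
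\[
B_{V^*}(g^\flat v^*,f^\sharp)=\mt_V((\Id_\beta\otimes v)gf)=\mt_U(gf(\Id_\alpha\otimes v))=B_{U^*}(g^\flat,v^*f^\sharp).
\]
Thus $B$ is balanced.

It remains to check \eqref{E:pairing} for general $X$. Put $U=V\otimes X^*\in I$ and
\[
f_0=e_X(f\otimes\Id_{X^*}):\alpha\otimes U\to\unit,\qquad g_0=(g\otimes\Id_{X^*})c_X:\unit\to\beta\otimes U.
\]
Equations \eqref{E:zigzag} and \eqref{E:product} give $f_0^\sharp=f^\sharp$ and $g_0^\flat=g^\flat$, where the left sides are formed with respect to $U$. They also give $\tr_r^{X^*}(g_0f_0)=gf$. Hence $B_{X\otimes V^*}(g^\flat,f^\sharp)=\mt_U(g_0f_0)=\mt_V(gf)$.
\end{proof}

\section{Existence of traces from tuples}

\subsection{Tuples}
Let $\cat$ be a pivotal $\kk$-category. A \emph{tuple} is any pair of morphisms $\eta:\alpha\to P$ and $\epsilon:P\to\beta$. Put
\begin{align*}
I_\eta&=\{V:\eta\otimes\Id_V\text{ has a left inverse }\sigma_V\},\\
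I^\epsilon&=\{V:\epsilon\otimes\Id_V\text{ has a right inverse }\tau_V\},
\end{align*}
and $I_\eta^\epsilon=I_\eta\cap I^\epsilon$. These are right ideals, because splittings can be added, passed to retracts, and tensored on the right with identities. For a trace tuple, $I_\eta^\epsilon$ is the ideal called $I_\alpha^\beta$ in \cite{GKP}.

\begin{lemma}\label{L:factor}
For an object $V$ the following are equivalent:
\begin{enumerate}
\item $V\in I^\epsilon$;
\item for every $X$, every morphism $X\otimes V^*\to\beta$ factors through $\epsilon$;
\item $\Id_\beta\otimes e_V$ factors through $\epsilon$.
\end{enumerate}
Likewise, $V\in I_\eta$ if and only if every morphism $\alpha\to X\otimes V^*$ factors through $\eta$.
\end{lemma}

\begin{proof}
By naturality, $g^\flat$ factors through $\epsilon$ if and only if $g:X\to\beta\otimes V$ factors through $\epsilon\otimes\Id_V$. Condition (2) asks this for all $g$, and (3) asks it for $g=\Id_{\beta\otimes V}$. Both are equivalent to (1). For $\eta$, argue in the same way with $\sharp$.
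\end{proof}

\subsection{Existence and completeness}
Define the $\kk$-module
\[
M(\eta,\epsilon)=\End(P)\big/\big(\{u: u\eta=0\}+\{u:\epsilon u=0\}\big).
\]

\begin{theorem}\label{T:tuple}
Let $(\eta,\epsilon)$ be a tuple and let $I\subseteq I_\eta^\epsilon$ be a right ideal.
\begin{enumerate}
\item For each $\ell\in M(\eta,\epsilon)^\vee$, the formula
\[
\mt^\ell_V(h)=\ell\big(\tr_r^V(\tau_V\, h\,\sigma_V)\big)
\]
defines a right $(\alpha,\beta)$-trace on $I$, independent of the choice of $\sigma_V$ and $\tau_V$.
\item If $P^*\in I$, then $\ell\mapsto\mt^\ell$ is an isomorphism $M(\eta,\epsilon)^\vee\to\Tr_I(\alpha,\beta)$.
\end{enumerate}
Conversely, let $I$ be a right ideal generated by one object, and let $\alpha,\beta$ be any objects. Then there is a tuple with $P^*\in I\subseteq I_\eta^\epsilon$. So every right $(\alpha,\beta)$-trace on $I$ has the form $\mt^\ell$.
\end{theorem}

\begin{proof}
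Let $W\in I^*$, $a:\alpha\to W$ and $b:W\to\beta$. By Lemma~\ref{L:factor} we can write $a=a'\eta$ and $b=\epsilon b'$. Set
\begin{equation}\label{E:Bell}
B^\ell_W(b,a)=\ell(b'a').
\end{equation}
Another choice of $a'$ changes $b'a'$ by some $u$ with $u\eta=0$. Another choice of $b'$ changes it by some $u$ with $\epsilon u=0$. So $B^\ell$ is well defined, and it is clearly balanced.

For $f$ and $g$ as in \eqref{E:pairing}, we have $f^\sharp=(f\sigma_V)^\sharp\eta$ and $g^\flat=\epsilon(\tau_Vg)^\flat$. The trace corresponding to $B^\ell$ therefore sends $gf$ to
\[
\ell\big((\tau_Vg)^\flat(f\sigma_V)^\sharp\big)=\ell\big(\tr_r^V(\tau_Vgf\sigma_V)\big).
\]
This proves (1).

Suppose $P\in I^*$. Then $\ell(u)=B^\ell_P(\epsilon,u\eta)$, so $\ell\mapsto B^\ell$ is injective. Given any balanced pairing $B$ on $I^*$, put
\[
\ell(u)=B_P(\epsilon,u\eta)=B_P(\epsilon u,\eta).
\]
This form vanishes if $u\eta=0$ or $\epsilon u=0$. Moreover $B_W(\epsilon b',a'\eta)=B_P(\epsilon,b'a'\eta)=\ell(b'a')$, so $B=B^\ell$. This proves (2).

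Finally, let $X$ generate $I$, and put $P=(\alpha\oplus\beta)\otimes X\otimes X^*$. Let $\eta=i\otimes c_X$ and $\epsilon=p\otimes e_X$, where $i$ is the inclusion of $\alpha$ and $p$ is the projection to $\beta$. Then $X\in I_\eta^\epsilon$ by \eqref{E:zigzag}, and $P^*=X\otimes X^*\otimes(\alpha\oplus\beta)^*\in I$.
\end{proof}

For a trace tuple, the quotient map $\End(P)\to\kk$ by the radical factors through $M(\eta,\epsilon)$, by \cite[Lemma 4.3]{GKP}. The resulting trace is that of \cite[Theorem 4.4]{GKP}.

\subsection{Nonvanishing and uniqueness}
Suppose that $\kk$ is a field, that $\End(P)$ is local with residue map $\brk{-}:\End(P)\to\kk$, and that $\eta,\epsilon\neq0$. An endomorphism which kills $\eta$ or $\epsilon$ is not invertible. Hence $\brk{-}$ factors through $M(\eta,\epsilon)$. We call the corresponding trace the \emph{residue trace}.

\begin{corollary}\label{C:local}
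Under these assumptions, let $I\subseteq I_\eta^\epsilon$ be a right ideal. The residue trace is nonzero on $I$ if and only if $P^*\in I$. In that case
\[
1\le\dim\Tr_I(\alpha,\beta)\le\min\{\dim\Hom(\alpha,P),\dim\Hom(P,\beta)\}.
\]
In particular, if the trace of a trace tuple is nonzero, then it spans $\Tr_{I_\eta^\epsilon}(\alpha,\beta)$.
\end{corollary}

\begin{proof}
If $\brk{b'a'}\ne0$ in \eqref{E:Bell}, then $b'a'$ is invertible. So $P$ is a retract of $W\in I^*$. Conversely, if $P\in I^*$, then $B_P(\epsilon,\eta)=1$.

The map $u\mapsto u\eta$ shows that $M(\eta,\epsilon)$ is a subquotient of $\Hom(\alpha,P)$. Similarly, it is a subquotient of $\Hom(P,\beta)$. Now apply Theorem~\ref{T:tuple}(2).
\end{proof}

\subsection{Non-degeneracy}
A trace $\mt$ is \emph{non-degenerate at $Q$} if, for every $X\in\cat$, the pairing
\[
\Hom(X,\beta\otimes Q)\times\Hom(\alpha\otimes Q,X)\to\kk,\qquad(g,f)\mapsto\mt_Q(gf),
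\]
is non-degenerate. By \eqref{E:pairing}, this means that all the forms $B_{X\otimes Q^*}$ are non-degenerate.

\begin{theorem}\label{T:nondeg}
Let $\cat$ be a pivotal tensor category. Let $(\eta,\epsilon)$ be a tuple with $P$ indecomposable, $\eta,\epsilon\ne0$ and $I_\eta^\epsilon\neq0$. The following are equivalent:
\begin{enumerate}
\item the residue trace is non-degenerate at every $Q\in I_\eta^\epsilon$;
\item it is non-degenerate at some nonzero $Q\in I_\eta^\epsilon$;
\item $P$ is projective, and $\alpha$ and $\beta$ are simple.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (3). Then $\eta$ is the inclusion of the socle of $P$, and $\epsilon$ is the projection onto its top. Let $W\in(I_\eta^\epsilon)^*$.

If $a=a'\eta:\alpha\to W$ is nonzero, then $a'$ is a monomorphism. Since $P$ is injective, $a'$ has a left inverse $b'$, and $B_W(\epsilon b',a)=1$. If $b=\epsilon b':W\to\beta$ is nonzero, then $b'$ is an epimorphism. It has a right inverse $a'$, and $B_W(b,a'\eta)=1$. This proves (1). Clearly (1) implies (2).

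Assume (2). Then $\Hom(\alpha\otimes Q,-)\cong\Hom(-,\beta\otimes Q)^\vee$ is right exact, so $\alpha\otimes Q$ is a nonzero projective. Taking $X=\alpha\otimes Q$ shows that $B_W\ne0$ for the projective object $W=\alpha\otimes Q\otimes Q^*$. By \eqref{E:Bell}, $P$ is a retract of $W$, so $P$ is projective.

Any indecomposable projective $R$ is a retract of $R\otimes Q\otimes Q^*$, so $B_R$ is non-degenerate. By \eqref{E:Bell}, $B_R=0$ unless $R\cong P$. Also $B_P$ has rank one, since $\brk{b'a'}=\brk{b'}\brk{a'}$. Summing over the isomorphism classes of $R$ gives
\[
\sum_R\dim\Hom(\alpha,R)=\sum_R\dim\Hom(R,\beta)=1.
\]
These two sums are the lengths of $\alpha$ and $\beta$.
\end{proof}

In particular, the pairing of \cite[Theorem 5.5]{GKP} is always non-degenerate on the whole ideal, including at its non-projective objects.

\section{Existence of traces on extension-closed ideals}

In this section $\cat$ is a pivotal tensor category, $I$ is a nonzero right ideal, and $J=I^*$.

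\subsection{Approximations}
To treat ideals which are not generated by one object, we let $P$ be an ind-object. An \emph{approximation} of $\beta\in\cat$ is a morphism $\pi:P\to\beta$, with $P\in\vec J$, through which every morphism from an object of $J$ to $\beta$ factors. For example, a $\vec J$-cover is an approximation.

For $\alpha\in\cat$ put
\[
N(\alpha)=\{va\mid W\in J,\ a:\alpha\to W,\ v:W\to P,\ \pi v=0\}.
\]
This is a subspace of $\Hom(\alpha,P)$, because $J$ is closed under direct sums.

\begin{prop}\label{P:approx}
For any approximation $\pi:P\to\beta$ and any $\alpha\in\cat$,
\[
\Tr_I(\alpha,\beta)\cong\big(\Hom(\alpha,P)/N(\alpha)\big)^\vee.
\]
In particular, if $\beta=\unit$, then $d(I)$ is at most the length of $\soc P$.
\end{prop}

\begin{proof}
We use Theorem~\ref{T:pairing}. Let $\ell$ be a linear form on $\Hom(\alpha,P)$ which vanishes on $N(\alpha)$. Then
\begin{equation}\label{E:approx}
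B_W(\pi v,a)=\ell(va),\qquad a:\alpha\to W,\quad v:W\to P,
\end{equation}
is a well-defined balanced pairing on $J$.

Conversely, let $B$ be a balanced pairing. As $P\in\vec J$, every morphism $\alpha\to P$ has the form $va$. We use \eqref{E:approx} to define $\ell$. Since $B$ is additive on direct sums, $\ell$ is well defined and linear once we know that $va=0$ implies $B_W(\pi v,a)=0$.

If $va=0$, then $v$ factors through $\operatorname{coker}a\in\cat$. The induced morphism $\operatorname{coker}a\to P$ factors through some $W'\in J$. Thus $v=v'u$, where $u:W\to W'$ satisfies $ua=0$. Hence $B_W(\pi v,a)=B_{W'}(\pi v',ua)=0$.

The form $\ell$ vanishes on $N(\alpha)$, and the two constructions are mutually inverse.
\end{proof}

\subsection{Existence}
From now on $I$ is \emph{extension-closed}: if $0\to U\to V\to U'\to0$ is exact and $U,U'\in I$, then $V\in I$. Since duality is exact, $J$ is also extension-closed.

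\begin{lemma}\label{L:coker}
The cokernel of a monomorphism between objects of $J$ lies in $J$. Every injective ind-object lies in $\vec J$.
\end{lemma}

\begin{proof}
Let $i:W\to W'$ be a monomorphism in $J$, with cokernel $C$. Push out the monomorphism $i\otimes\Id_{W^*}$ along $e_W$. We obtain an object $Y$, a monomorphism $j:\unit\to Y$, and a morphism $n:W'\otimes W^*\to Y$ with $n(i\otimes\Id_{W^*})=je_W$. Write $n=m^\flat$ with $m:W'\to Y\otimes W$. Then $(mi)^\flat=je_W=(j\otimes\Id_W)^\flat$, so
\[
mi=j\otimes\Id_W.
\]

Let $D$ be the pushout of the two monomorphisms $i$ and $j\otimes\Id_W$. There are exact sequences
\[
0\to W'\to D\to(Y/\unit)\otimes W\to0,\qquad 0\to Y\otimes W\to D\to C\to0.
\]
The first shows that $D\in J$. The second splits, since $m$ and $\Id_{Y\otimes W}$ define a retraction $D\to Y\otimes W$. So $C\in J$.

For the second claim, fix $0\ne W\in J$. Any $X\in\cat$ embeds in $X\otimes W^*\otimes W\in J$. A morphism from $X$ to an injective ind-object extends along this embedding.
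\end{proof}

\begin{lemma}\label{L:extend}
Let $\pi:P\to\beta$ be a $\vec J$-cover, with kernel $K$.
\begin{enumerate}
\item Every morphism $v:W\to K$ with $W\in J$ extends to $E(W)\to K$.
\item $K$ has no nonzero injective subobject.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota:W\to E=E(W)$ be the inclusion. Let $P'$ be the cokernel of the monomorphism $(v,-\iota):W\to P\oplus E$. Write $s:P\to P'$ and $s':E\to P'$ for the induced morphisms, so that $sv=s'\iota$.

We claim that $P'\in\vec J$. It suffices to factor the inclusion of a finite length subobject $X\subseteq P'$. The preimage $Y\subseteq P\oplus E$ of $X$ is an extension of $X$ by $W$, so $Y\in\cat$. By Lemma~\ref{L:coker}, $P\oplus E\in\vec J$. Hence the inclusion of $Y$ factors as $Y\to W_1\to P\oplus E$ with $W_1\in J$, and $Y\to W_1$ is necessarily a monomorphism. Passing to quotients by $W$, the inclusion of $X$ factors as
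\[
X=Y/W\to W_1/W\to P'.
\]
By Lemma~\ref{L:coker}, $W_1/W\in J$. This proves the claim.

Since $\pi v=0$, there is $\pi':P'\to\beta$ with $\pi's=\pi$ and $\pi's'=0$. By the claim, $\pi'=\pi r$ for some $r:P'\to P$. Then $\pi rs=\pi$, so $rs$ is an automorphism. Replacing $r$ by $(rs)^{-1}r$, we may assume that $rs=\Id_P$. Now $rs'\iota=rsv=v$ and $\pi rs'=0$. So $rs'$ is the required extension.

For (2), an injective subobject of $K$ is a direct summand of $P$. The projection $u$ onto a complement satisfies $\pi u=\pi$. So $u$ is invertible, and the summand is zero.
\end{proof}

\begin{theorem}\label{T:existence}
Let $I$ be a nonzero extension-closed right ideal. Let $\beta\ne0$, and let $\pi:P\to\beta$ be a $\vec J$-cover with kernel $K$.
\begin{enumerate}
\item For any $\alpha$, the space $\Tr_I(\alpha,\beta)$ is isomorphic to the space of linear forms on $\Hom(\alpha,P)$ which vanish on the restrictions of all morphisms $E(\alpha)\to K$.
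\item For every simple $S$, we have $\Tr_I(S,\beta)\cong\Hom(S,P)^\vee$.
\item There is a simple $S$ with $\Tr_I(S,\beta)\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $va\in N(\alpha)$. By Lemma~\ref{L:extend}(1), $v$ extends to $E(W)\to K$. Also $a$ extends to $E(\alpha)\to E(W)$. So $va$ is the restriction of a morphism $E(\alpha)\to K$. Conversely, $\alpha\to E(\alpha)$ factors through $J$ by Lemma~\ref{L:coker}, so every such restriction lies in $N(\alpha)$. Now (1) follows from Proposition~\ref{P:approx}.

A morphism $E(S)\to K$ which is nonzero on $S$ is a monomorphism, since $S$ is simple and essential in $E(S)$. This is excluded by Lemma~\ref{L:extend}(2). Hence $N(S)=0$, which gives (2).

For $0\ne W\in J$, the epimorphism $\beta\otimes W^*\otimes W\to\beta$ factors through $\pi$. So $\pi$ is an epimorphism and $P\ne0$. Therefore $P$ has a simple subobject, and (3) follows from (2).
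\end{proof}

We write $P_I$ for the $\vec J$-cover of $\unit$. By the theorem, $d(I)$ is the length of $\soc P_I$.

\subsection{Uniqueness}
We now show that, in the presence of projectives, uniqueness holds only in the two known cases.

\begin{theorem}\label{T:dichotomy}
Suppose $\cat$ has a nonzero projective object, and let $I$ be a nonzero extension-closed right ideal. Then $d(I)=1$ if $I=\Proj(\cat)$ or $I=\cat$. In all other cases $d(I)=\infty$.
\end{theorem}

\begin{proof}
If $I=\cat$, then $\Id_\unit$ is an approximation of $\unit$. If $I=\Proj(\cat)$, the projective cover of $\unit$ is one. In both cases the source has a simple socle. So $d(I)=1$ by Proposition~\ref{P:approx} and Theorem~\ref{T:existence}.

Now suppose $d(I)<\infty$. Write $\pi:P=P_I\to\unit$ and $K=\ker\pi$. Since $\cat$ has enough injectives, injective hulls of objects of $\cat$ lie in $\cat$, and they are projective. The socle of $P$ has finite length, and $P$ embeds in $E(\soc P)$. Hence $P\in\cat$. As $\Id_P$ factors through $J$, we get $P\in J$.

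Put $W=K\otimes P^*\otimes P\in J$. By Lemma~\ref{L:extend}(1), the morphism $\Id_K\otimes e_{P^*}:W\to K$ factors through a morphism $E(W)\to K$. Apply Lemma~\ref{L:factor} to this last morphism, with $V=P^*$. It shows that $K\otimes P^*$ is a retract of $E(W)\otimes P^*$. So $K\otimes P^*$ is projective. Therefore $W$ is projective, and hence injective.

By \eqref{E:zigzag}, the inclusion $\kappa:K\to P$ factors through $W$:
\[
\kappa=\big(e_P(\kappa\otimes\Id_{P^*})\otimes\Id_P\big)(\Id_K\otimes c_{P^*}).
\]
Since $W$ is injective, $\kappa$ extends to $E(K)\to P$. This extension is a monomorphism, because $K$ is essential in $E(K)$. Thus $P=E(K)\oplus P_0$ for some $P_0$, and
\[
\unit\cong P/K\cong E(K)/K\oplus P_0.
\]

If $P_0\ne0$, then $P_0\cong\unit$. So $\unit\in J$ and $I=\cat$.

If $P_0=0$, then $P$ is projective. For $V\in I$ the morphism $e_V$ factors through $\pi$. By Lemma~\ref{L:factor}, $V$ is a retract of $P\otimes V$, so $I\subseteq\Proj(\cat)$. Conversely, for $0\ne V\in I$ and $R$ projective, the epimorphism $V\otimes V^*\otimes R\to R$ splits. Hence $I=\Proj(\cat)$.
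\end{proof}

\begin{corollary}\label{C:apps}
Suppose $0\ne\Proj(\cat)\subsetneq I\subsetneq\cat$, where $I$ is an extension-closed right ideal.
\begin{enumerate}
\item If $\cat$ is finite, then $\Tr_I(S,\unit)$ is infinite-dimensional for some simple $S$.
\item If $\unit$ is the only simple object, then the ordinary right m-traces on $I$ form an infinite-dimensional space.
\item $I$ is not generated by one object. Moreover, the residue trace of any tuple with $\beta=\unit$ and $I\subseteq I_\eta^\epsilon$ vanishes on $I$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) are immediate from Theorem~\ref{T:dichotomy}. If (3) failed, then Theorem~\ref{T:tuple} or Corollary~\ref{C:local} would give $\epsilon:P\to\unit$ in $\cat$ with $P^*\in I\subseteq I^\epsilon$. By Lemma~\ref{L:factor}, $\epsilon$ would be an approximation. Then $d(I)<\infty$ by Proposition~\ref{P:approx}, a contradiction.
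\end{proof}

\section{Examples}\label{S:examples}

The categories in this section are symmetric, so all ideals are two-sided and satisfy $I^*=I$.

\subsection{An ideal with no simple twist}
Let $\kk$ be algebraically closed of characteristic $2$, let $G=(\mathbb{Z}/2)^3$, and let $\cat$ be the category of finite-dimensional $\kk G$-modules. The only simple object is $\unit$. Let $I$ consist of the modules all of whose indecomposable summands have even dimension. This is an ideal by a theorem of Benson and Carlson \cite{BC}.

\begin{prop}
The ideal $I$ is nonzero, and $d(I)=0$.
\end{prop}

\begin{proof}
As an algebra, $\kk G$ is the exterior algebra of a $3$-dimensional space $L$. Let
\[
H=\rad\kk G/\soc\kk G=L\oplus\Lambda^2L.
\]
An endomorphism of $H$ induces linear maps $A$ on $H/\rad H=L$ and $A'$ on $\Lambda^2L$, with $A'(x\wedge y)=x\wedge Ay$. Taking $x=y$ shows that $A$ is a scalar. So $\End(H)$ is local and $H$ is indecomposable.

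By \cite[Proposition V.5.5]{ARS}, the sequence
\[
0\to\rad\kk G\to\kk G\oplus H\to\kk G/\soc\kk G\to0
\]
is almost split. The syzygy functor $\Omega$ preserves almost split sequences, up to projective summands of the middle term \cite[\S X.1]{ARS}. The indecomposable modules $\Omega^2\unit$ and $Y=\Omega H$ have dimensions $24-7=17$ and $24-6=18$. We therefore have an almost split sequence
\[
0\to\Omega^2\unit\xrightarrow{\ \eta\ }Y\xrightarrow{\ \epsilon\ }\unit\to0,
\]
with $Y,Y^*\in I$. Every morphism to $\unit$ which is not a split epimorphism factors through $\epsilon$. Dually, every morphism from $\unit$ which is not a split monomorphism factors through $Y^*$.

Let $B$ be a balanced pairing on $I$ with $\alpha=\beta=\unit$. Take $W\in I$, $a:\unit\to W$ and $b:W\to\unit$. Since $W$ has no trivial summand, we have $ba=0$ and $b=\epsilon b'$ for some $b'$. So $b'a=\eta x$ for some $x:\unit\to\Omega^2\unit$. The morphism $x$ is not a split monomorphism, so $x=va'$ with $a':\unit\to Y^*$. Then
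\[
B_W(b,a)=B_Y(\epsilon,\eta va')=B_{Y^*}(\epsilon\eta v,a')=0.
\]
By Theorem~\ref{T:pairing}, $\Tr_I(\unit,\unit)=0$.
\end{proof}

This ideal does have a nonzero trace with a non-simple twist. Indeed, the almost split property and Lemma~\ref{L:factor} give $I\subseteq I_\eta^\epsilon$. So Corollary~\ref{C:local} yields a nonzero $(\Omega^2\unit,\unit)$-trace on $I$. The pair $(\eta,\epsilon)$ is not a trace tuple, since $Y$ is not cyclic and hence $\dim\Hom(Y,\unit)>1$.

\subsection{An extension-closed ideal with no invertible twist}
Let $L=\C^2$ and let $\Gamma\subset SL(L)$ be the binary icosahedral group. It is perfect and contains $z=-1$. Let $\cat$ be the category of finite-dimensional supermodules over $\Lambda(L)\rtimes\Gamma$ on which $z$ acts as the parity operator. The elements of $L$ are odd and primitive.

This is a symmetric finite tensor category. Its simple objects are the irreducible $\Gamma$-modules, so its only invertible object is $\unit$. The projective cover of $\unit$ is $P=\Lambda(L)$, with socle $\Lambda^2L\cong\unit$. Thus $\cat$ is unimodular.

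\begin{prop}
There is an extension-closed ideal $I$ with $\Proj(\cat)\subsetneq I\subsetneq\cat$. Every ideal $I$ strictly between $\Proj(\cat)$ and $\cat$ has $\Tr_I(\unit,\unit)=0$.
\end{prop}

\begin{proof}
Fix $0\ne x\in L$. The modules which are acyclic for the differential $x$ form a proper extension-closed ideal, by the K\"unneth formula and the long exact sequence. Choose $y\in L$ outside the lines $\C gx$, for $g\in\Gamma$. Induce $\Lambda(L)/(y)$ from $\Lambda(L)\rtimes\langle z\rangle$. The resulting module is $x$-acyclic. It is killed by $\Lambda^2L$, so it is not projective. This proves the first claim.

Let $W\not\cong\unit$ be indecomposable and non-projective, and suppose $\Hom(W,\unit)\ne0$. We claim that $\Hom(\unit,W)=0$. The socle of a self-injective algebra kills its non-projective indecomposable modules, so $\Lambda^2L\cdot W=0$. Let $T=T_{\bar0}\oplus T_{\bar1}$ be a $\Gamma$-stable complement of $LW$. Then
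\[
W=(T_{\bar0}\oplus LT_{\bar0})\oplus(T_{\bar1}\oplus LT_{\bar1})
\]
as modules. As $W$ is indecomposable and maps onto $\unit$, we have $T=T_{\bar0}=W_{\bar0}$. The image of a nonzero morphism $\unit\to W$ would be a $\Gamma$-invariant line in $T$ killed by $L$. Such a line is a direct summand of $W$, which is impossible. This proves the claim.

Now let $\Proj(\cat)\subsetneq I\subsetneq\cat$, and let $B$ be a balanced pairing on $I$ with $\alpha=\beta=\unit$. By the claim, $B$ vanishes on every indecomposable object of $I$ except possibly $P$.

Take a non-projective $V\in I$. By Lemma~\ref{L:factor}, $e_V$ does not factor through a projective object. So some non-projective indecomposable summand $W$ of $V\otimes V^*$ has a nonzero morphism $b:W\to\unit$. Since $b$ is an epimorphism, any morphism $P\to\unit$ has the form $bu$. For $a:\unit\to P$ we get $B_P(bu,a)=B_W(b,ua)=0$, because $\Hom(\unit,W)=0$. Hence $B=0$.
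\end{proof}

For the extension-closed ideal above, Corollary~\ref{C:apps} gives an infinite-dimensional space of $(S,\unit)$-traces for some simple $S$. This $S$ necessarily has dimension at least two.

\subsection{A category without projectives}
Let $\cat$ be the category of finite-dimensional complex superspaces with two commuting operators: an even nilpotent operator $x$, and an odd operator $\xi$ with $\xi^2=0$. Both act as superderivations on tensor products. The $\xi$-acyclic objects form a proper extension-closed ideal $I$. It contains the object $\Lambda(\xi)$ with $x=0$. This object has a non-split self-extension, so $I\neq\Proj(\cat)$.

\begin{prop}
We have $1\le d(I)\le2$.
\end{prop}

\begin{proof}
Let $E=\C[x,x^{-1}]/\C[x]$, an injective $\C[x]$-module. Regard the exact complex
\[
0\to\C\xrightarrow{\ \iota\ }E\xrightarrow{\ x\ }E\to0
\]
as an ind-object $P$, with $\xi$ the differential and with the middle term odd. It is a directed union of finite-dimensional exact subcomplexes, so $P\in\vec I$. Let $\pi:P\to\unit$ be the projection to $\C$.

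Let $W\in I$ and $b:W\to\unit$. The map $\iota b$ vanishes on $\ker\xi\cap W_{\bar0}=\xi W_{\bar1}$. By injectivity of $E$, there is a $\C[x]$-linear map $b_1:W_{\bar1}\to E$ with $b_1\xi=\iota b$. Next, $xb_1$ vanishes on $\ker\xi\cap W_{\bar1}=\xi W_{\bar0}$. So there is a $\C[x]$-linear map $b_2:W_{\bar0}\to E$ with $b_2\xi=xb_1$. Then $(b,b_1,b_2):W\to P$ is a morphism which lifts $b$.

Thus $\pi$ is an approximation. The socle of $P$ is the common kernel of $x$ and $\xi$, which has dimension two. Apply Proposition~\ref{P:approx} and Theorem~\ref{T:existence}.
\end{proof}

\begin{remark}
We have not determined in general which simple objects occur in $\soc P_I$. For instance, we do not know whether $\unit$ always occurs when $\cat$ is the category of modular representations of an arbitrary finite group.
\end{remark}

\end{document}
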